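\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{setup}[theo]{Setting}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dbar}{\overline{\partial}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\idd}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wt}{\widetilde}
\newcommand{\gNak}{\geq^{L^2}_{\mathrm{glo.Nak.}}}
\newcommand{\lNak}{\geq^{L^2}_{\mathrm{loc.Nak.}}}

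\begin{document}

\title[A short proof of singular Nakano positivity]
{A short proof of the singular Nakano positivity \\ of direct image sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Inayama--Matsumura--Watanabe that, for a proper
K\"ahler fibration $f\colon X\to Y$ and a semi-positively curved singular Hermitian line
bundle $(L,h)$, the sheaf $f_*(\mathcal{O}_X(K_{X/Y}+L)\otimes\I(h))$ is singular Nakano
semi-positive. The proof needs no global regularization of $h$: it is enough to smooth $h$
by convolution in one coordinate ball at a time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec-1}

Positivity of direct images of adjoint bundles was first obtained from Hodge theory
\cite{Gri70}, and became a basic tool of algebraic geometry through
\cite{Fuj78, Kaw81, Vie83}. On the analytic side, Berndtsson \cite{Ber09} proved Nakano
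semi-positivity when the fibration and the metric are smooth, and \cite{PT18, HPS18} proved
Griffiths semi-positivity when both may be singular. For singular metrics, Nakano positivity
is defined through optimal $L^2$-estimates for $\Dbar$ (see \cite{DNWZ23, Ina22} and
Definition \ref{def-Nak}). Our purpose is to give a simpler proof of the following theorem
of Inayama, Matsumura and Watanabe.

\begin{theo}[{\cite[Theorem 1.1]{IMW24}}]\label{thm-main}
Let $f\colon X\to Y$ be a proper surjective holomorphic map with connected fibers between
complex manifolds, such that every point of $Y$ has a neighborhood with K\"ahler inverse
image. Let $\theta$ be a continuous real $(1,1)$-form on $Y$, and let $h$ be a singular
Hermitian metric on a line bundle $L\to X$ whose curvature current satisfies
$\ai\Theta_h\geq f^*\theta$. Denote by $H$ the canonical $L^2$-metric of
$$
\E:=f_*(\mathcal{O}_X(K_{X/Y}+L)\otimes\I(h)),
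$$
where $\I(h)$ is the multiplier ideal sheaf. Then$:$
\begin{itemize}
\item[$(1)$] $\ai\Theta_H\lNak\theta\otimes\Id$ on $Y$.
\item[$(2)$] If $X$ is K\"ahler, then $\ai\Theta_H\gNak\theta\otimes\Id$ on $Y$.
\end{itemize}
\end{theo}

Let us compare our argument with the earlier ones. As in \cite{DNWZ23, Wat23, IMW24}, we lift
the $\Dbar$-equation from $Y$ to $X$, solve it there, and descend the solution. As in
\cite{IMW24} (see also \cite{Ohs84, MZ20}), we use the K\"ahler forms
$f^*\omega_Y+\e\omega_X$ for this. The difficulty is to solve the equation on $X$, since $h$
is singular and $X$ need not contain a Stein Zariski open set. In \cite{IMW24} one exhausts
$X$, applies Demailly's approximation theorem \cite{Dem92} on each piece, and puts complete
K\"ahler metrics on the complements of the resulting analytic sets. One then applies an
existence theorem with correcting term \cite{GMY23} and a comparison lemma for inverse
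curvature operators, and takes three successive weak limits. The later extensions to higher
direct images \cite{QZZ26, Wat26a} rest on the harmonic theory of pseudo-effective line
bundles, and \cite{Wat26a} assumes analytic singularities.

We use none of these tools. We minimize $\|U\|^2+\e^{-1}\|\wt g-\Dbar U\|^2$ for the singular
metric $h$ itself, where $\wt g$ is the lifted datum. The optimal estimate reduces to one
Bochner inequality for the minimizer. The twisted form of this inequality is \emph{linear in
the twisting function}, so it can be checked on one coordinate ball at a time. We therefore
smooth $h$ by convolution inside the ball and leave it unchanged outside. The jump along the
boundary is harmless, because the minimization problem makes sense for measurable metrics.
The minimizers converge in norm by the Pythagorean theorem, and the same remark takes care
of the limit $\e\to0$.

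To our knowledge this localization is new, but its ingredients are not. The twisted
inequality is that of Ohsawa--Takegoshi \cite{OT87}, an integrated form of Siu's
$\partial\Dbar$-Bochner--Kodaira formula \cite{Siu82}. Approximate solutions with a correcting
term are due to Demailly \cite{Dem00}. Lemma \ref{lem-min} is a form of the monotone
convergence theorem for quadratic forms \cite{Sim78}, and norm convergence of minimizers along
a global approximation is used in \cite{Wat26b}. For fixed $\e$, our estimate on $X$ is a
variant of the existence theorem that \cite{Dem82} proves by global regularization; for
domains in $\mathbb{C}^n$, another treatment of singular weights is given in \cite{Che14}.
Finally, like \cite{IMW24}, we take the construction of the metric $H$ from the literature
(Definition \ref{def-H}).

\subsection*{Organization of the paper}
Section \ref{Sec-2} contains the definitions and three classical lemmas. In Section
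\ref{Sec-3} we solve the $\Dbar$-equation over a weakly pseudoconvex base and deduce Theorem
\ref{thm-main}.

\section{Preliminaries}\label{Sec-2}

On a Hermitian manifold of dimension $d$ with fundamental form $\omega$, let $\iota(\xi)$ be
the pointwise adjoint of $\xi\wedge\bullet$. For a real $(1,1)$-form $\sigma$, let
$B_\sigma:=[\sigma,\Lambda_\omega]$, acting on bundle-valued $(d,q)$-forms. This operator is
linear in $\sigma$, and for any $(1,0)$-forms $\tau_k$ we have
\begin{equation}\label{eq-B}
B_\sigma=\sum_k\overline\tau_k\wedge\iota(\overline\tau_k)
\quad\text{if}\quad \sigma=\ai\sum_k\tau_k\wedge\overline\tau_k .
\end{equation}
For an $L$-valued $(d,0)$-form $s$, the volume form $|s|^2_{\omega,h}dV_\omega$ does not
depend on $\omega$, and we denote it by $|s|_h^2$. We put $N:=\dim X$ and $m:=\dim Y$.

\begin{defi}[Singular Nakano positivity, \cite{DNWZ23, Ina22, IMW24}]\label{def-Nak}
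Let $\E$ be a torsion-free coherent sheaf on $Y$, and let $E$ be the vector bundle that it
defines on its locally free locus $Y_\E$. Let $H$ be a singular Hermitian metric on $E$ whose
dual $H^*$ is upper semi-continuous.

(1) The notation $\ai\Theta_H\gNak\theta\otimes\Id$ on $Y$ means the following. Let
$\Omega\subset Y_\E$ be a Stein coordinate open set on which $E$ is trivial, $\omega$ a
K\"ahler form on $\Omega$, $\psi$ a smooth function on $\Omega$ with $\theta+\idd\psi>0$, and
$1\leq q\leq m$. Then for every $\Dbar$-closed $g\in L^2_{m,q}(\Omega,E;\omega,He^{-\psi})$,
the equation $\Dbar u=g$ has a solution with
$$
\int_\Omega|u|^2_{\omega,H}e^{-\psi}dV_\omega\leq
\int_\Omega\langle B^{-1}_{\theta+\idd\psi}\,g,g\rangle_{\omega,H}e^{-\psi}dV_\omega,
$$
provided that the right-hand side is finite.

(2) The notation $\ai\Theta_H\lNak\theta\otimes\Id$ on $Y$ means that (1) holds on some
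neighborhood of each point of $Y$.
\end{defi}

\begin{defi}[The canonical $L^2$-metric, {\cite[Sections 22--24]{HPS18}}]\label{def-H}
In the situation of Theorem \ref{thm-main}, there is a dense Zariski open set
$Y_0\subset Y_\E$ over which $f$ is a submersion and restriction to the fiber $X_y$ gives
inclusions
\begin{equation}\label{eq-fiber}
H^0(X_y,\mathcal{O}_{X_y}(K_{X_y}+L)\otimes\I(h|_{X_y}))\subset E_y\subset
H^0(X_y,\mathcal{O}_{X_y}(K_{X_y}+L)).
\end{equation}
For $y\in Y_0$ and $s\in E_y$, one sets $|s|^2_H:=\int_{X_y}|s|_h^2$. This metric extends
canonically to $Y_\E$, with $H^*$ locally bounded and upper semi-continuous.
\end{defi}

The construction in \cite{HPS18} is written for projective $f$ and $\theta=0$; see
\cite{Cao17, Wan21} for K\"ahler fibrations. It is local on $Y$, and replacing $h$ by
$he^{-f^*\psi}$ with $\psi$ smooth only replaces $H$ by $He^{-\psi}$, so it applies to every
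$\theta$. Since $H^*$ and $h^{-1}$ are locally bounded, forms that are square integrable for
$H$ or $h$ have $L^2_\loc$ coefficients. We apply $\Dbar$ to them in the sense of
distributions.

\begin{lemm}[{\cite[Lemme 6.9]{Dem82}}]\label{lem-ext}
If two forms $u,v$ with $L^2_\loc$ coefficients satisfy $\Dbar u=v$ outside a nowhere dense
analytic subset, then $\Dbar u=v$ everywhere.
\end{lemm}

\begin{lemm}[{cf.\,\cite{OT87}}]\label{lem-BK}
Let $(D,\omega)$ be a K\"ahler manifold of dimension $N$, and let $h$ be a smooth metric on a
line bundle $L\to D$ with $\ai\Theta_h\geq\sigma$, where $\sigma$ is continuous. Let $\alpha$
be a $\Dbar$-closed $L$-valued $(N,q)$-form such that $\alpha$ and $U:=\Dbar^*\alpha$ are in
$L^2_\loc$, where $\Dbar^*$ is the formal adjoint. Then, for $0\leq\eta\in C_c^\infty(D)$,
\begin{equation}\label{eq-BK}
\int\eta\,\langle B_\sigma\alpha,\alpha\rangle\,dV_\omega\leq
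\int\Big(\eta\,|U|^2+\langle B_{\idd\eta}\,\alpha,\alpha\rangle
-2\operatorname{Re}\langle\Dbar\eta\wedge U,\alpha\rangle\Big)dV_\omega .
\end{equation}
\end{lemm}

\begin{proof}
Let $\beta$ be the product of $\alpha$ with a cut-off function equal to $1$ near the support
of $\eta$. The Bochner--Kodaira--Nakano inequality
$$
\int\langle B_{\ai\Theta}\,\beta,\beta\rangle\,dV_\omega\leq\|\Dbar\beta\|^2+\|\Dbar^*\beta\|^2
$$
holds for every smooth metric on $L$ and every compactly supported $(N,q)$-form with
$\beta,\Dbar\beta,\Dbar^*\beta\in L^2$ (see \cite[Chapter VIII, Sections 3--4]{Dem-book}).
Apply it to the metric $(\eta+c)h$ with a constant $c>0$. The adjoint of $\Dbar$ and the
curvature for this metric are
$$
\Dbar^*-\frac{\iota(\Dbar\eta)}{\eta+c}\qquad\text{and}\qquad
\ai\Theta_h-\frac{\idd\eta}{\eta+c}+\frac{\ai\partial\eta\wedge\Dbar\eta}{(\eta+c)^2}.
$$
By \eqref{eq-B}, the term $(\eta+c)^{-1}|\iota(\Dbar\eta)\beta|^2_{\omega,h}$ appears on both
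sides. Cancel it and let $c\to0$.
\end{proof}

\begin{lemm}[{cf.\,\cite{Sim78}}]\label{lem-min}
Let $F$ be a vector bundle on $X$, and let $\A\subset L^2_\loc(X,F)$ be a closed affine
subspace. Let $\|\bullet\|_1\leq\|\bullet\|_2\leq\cdots$ be $L^2$-norms given by measurable
Hermitian metrics on $F$ that are locally bounded below by continuous ones. Assume that
$\mu_j:=\inf_\A\|\bullet\|_j^2$ has a finite limit $\mu$. Then $\mu_j$ is attained at a unique
$a_j\in\A$, and there is $a\in\A$ with
$$
\lim_j\|a\|_j^2=\mu\quad\text{and}\quad\lim_j\|a-a_j\|_j=0.
$$
In particular, $a$ minimizes $\lim_j\|\bullet\|_j$ on $\A$.
\end{lemm}

\begin{proof}
The Hilbert space $\mathcal{H}_j$ defined by $\|\bullet\|_j$ embeds continuously in
$L^2_\loc$. Hence $\A\cap\mathcal{H}_j$ is closed, and $a_j$ is the orthogonal projection of
$0$ onto it. For $k\geq j$, the Pythagorean theorem gives
$$
\|a_k-a_j\|_j^2=\|a_k\|_j^2-\mu_j\leq\mu-\mu_j .
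$$
Thus $\{a_k\}_{k\geq i}$ is a Cauchy sequence in every $\mathcal{H}_i$. Its limit $a\in\A$
does not depend on $i$, and it satisfies $\|a-a_j\|_j^2=\|a\|_j^2-\mu_j\leq\mu-\mu_j$.
\end{proof}

\section{Proof of the main result}\label{Sec-3}

We first solve the $\Dbar$-equation in the following setting, where the weight $\psi$ has been
absorbed into $h$. Theorem \ref{thm-main} will follow at once.

\begin{setup}\label{setup}
In addition to the hypotheses of Theorem \ref{thm-main}, suppose that
\begin{itemize}
\item $X$ is K\"ahler, $\E$ is locally free, and $\theta>0$;
\item $Y$ carries a K\"ahler form $\omega_Y$ and a smooth psh exhaustion function;
\item $g\in L^2_{m,q}(Y,E;\omega_Y,H)$ is $\Dbar$-closed, where $1\leq q\leq m$, and
$$
M:=\int_Y\langle B_\theta^{-1}g,g\rangle_{\omega_Y,H}\,dV_{\omega_Y}<\infty .
$$
\end{itemize}
\end{setup}

\begin{theo}\label{thm-technical}
In Setting \ref{setup}, the equation $\Dbar u=g$ has a solution on $Y$ with
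$\|u\|^2_{\omega_Y,H}\leq M$.
\end{theo}

\begin{proof}
We argue in four steps. The main point is Step \ref{step2}.

\begin{step}[Lifting forms to $X$]\label{step1}
Since $f$ is proper, $X$ has a smooth psh exhaustion function $\rho\geq1$. Adding $\idd\rho^2$
to any K\"ahler form, we obtain a K\"ahler form $\omega_X\geq\idd\rho^2$. For $\e>0$ put
$\omega_\e:=f^*\omega_Y+\e\omega_X$, and let $(\bullet,\bullet)_\e$ and $\|\bullet\|_\e$ be
the $L^2$-product and the $L^2$-norm defined by $\omega_\e$ and $h$.

At a point of $X_0:=f^{-1}(Y_0)$, diagonalize $f^*\omega_Y$ and $\omega_X$ simultaneously.
This gives a coframe $\xi_1,\dots,\xi_N$ such that $\xi_1,\dots,\xi_m$ are pulled back from an
orthonormal coframe of $Y$ and $\omega_X=\ai\sum c_k\xi_k\wedge\overline\xi_k$ with $c_k>0$.
Write an $L$-valued $(N,p)$-form as $U=\sum_{|K|=p}\overline\xi_K\wedge U_K$, with $U_K$ of
type $(N,0)$. Then
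\begin{equation}\label{eq-norm}
|U|^2_{\omega_\e,h}\,dV_{\omega_\e}=\sum_K|U_K|_h^2
\prod_{k\in K,\,k\leq m}\frac1{1+\e c_k}\prod_{k\in K,\,k>m}\frac1{\e c_k}.
\end{equation}
Hence $\|U\|_\e$ increases to a limit $\|U\|_0\in[0,\infty]$ as $\e\searrow0$.

Let $s_1,\dots,s_r$ be a local holomorphic frame of
$K_Y\otimes\E=f_*(\mathcal{O}_X(K_X+L)\otimes\I(h))$. An $E$-valued $(m,p)$-form on $Y$ is
locally $w=\sum a_i\wedge s_i$ with $(0,p)$-forms $a_i$. Viewing the $s_i$ as $L$-valued
$(N,0)$-forms, we define the \emph{lift} of $w$ by
$$
\wt w:=\sum f^*a_i\wedge s_i\quad\text{on }X_0 .
$$
It does not depend on the frame. By \eqref{eq-norm}, monotone convergence and Fubini's theorem,
\begin{equation}\label{eq-iso}
\|\wt w\|_\e\leq\|\wt w\|_0=\|w\|_{\omega_Y,H}.
\end{equation}
Since $f$ is a submersion on $X_0$ and the $s_i$ are holomorphic, lifting is also defined for
currents on $Y_0$, and it commutes with $\Dbar$. Thus $\|\wt g\|_\e<\infty$ and
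$\Dbar\wt g=0$ on $X_0$. By Lemma \ref{lem-ext}, we have $\Dbar\wt g=0$ on $X$.
\end{step}

\begin{step}[A Bochner inequality for the minimizer]\label{step2}
Let $\A$ be the set of pairs $(U,V)$ of $L$-valued $L^2_\loc$ forms on $X$, of types $(N,q-1)$
and $(N,q)$, such that $\Dbar U+V=\wt g$. It is a closed affine subspace containing
$(0,\wt g)$. Fix $\e>0$. The squared Hilbert norm
$$
J_\e(U,V):=\|U\|_\e^2+\e^{-1}\|V\|_\e^2
$$
attains its minimum $\mu_\e<\infty$ on $\A$ at a unique point, which we write as
$(U,\e\alpha)$. The form $\alpha=\e^{-1}(\wt g-\Dbar U)$ is $\Dbar$-closed. The minimizer is
orthogonal to every pair $(W,-\Dbar W)$ of finite norm, that is,
\begin{equation}\label{eq-EL}
(U,W)_\e=(\alpha,\Dbar W)_\e\quad\text{whenever }\|W\|_\e+\|\Dbar W\|_\e<\infty .
\end{equation}

\begin{claim}\label{claim}
With $\sigma:=f^*\theta\geq0$, we have $(B_\sigma\alpha,\alpha)_\e\leq\|U\|_\e^2$.
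\end{claim}

\begin{proof}
We first show that $(U,\alpha)$ satisfies \eqref{eq-BK}, with respect to $\omega_\e$ and the
singular metric $h$, for all $0\leq\eta\in C^\infty_c(X)$. Both sides are linear in $\eta$. By
a partition of unity, we may assume that $\eta$ is supported in a ball $D$ that is relatively
compact in a coordinate chart on which $L$ is trivial.

On this chart write $h=e^{-\varphi}$ with $\varphi$ psh. Let $\varphi_j$ and $\sigma_j$ be the
convolutions of $\varphi$ and $\sigma$ with standard radial mollifiers whose radii are small
and decrease to $0$. On $\overline D$ we have $\varphi_j\searrow\varphi$ and
$\idd\varphi_j\geq\sigma_j$, and $\sigma_j\to\sigma$ uniformly. Define measurable metrics
$h_j\nearrow h$ on $L$ by
$$
h_j:=e^{-\varphi_j}\ \text{ on }D,\qquad h_j:=h\ \text{ on }X\setminus D .
$$
Let $(U_j,\e\alpha_j)\in\A$ be the minimizer of $J_\e$ with $h_j$ in place of $h$. Again
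$\Dbar\alpha_j=0$. Taking test forms $W$ supported in $D$ in the analogue of \eqref{eq-EL}, we
get $U_j=\Dbar^*_{h_j}\alpha_j$ on $D$. By Lemma \ref{lem-BK}, the inequality \eqref{eq-BK}
holds for $U_j,\alpha_j,h_j,\sigma_j$.

By Lemma \ref{lem-min} and the uniqueness of the minimizer for $h$, the $L^2$-norm of
$(U_j-U,\alpha_j-\alpha)$ with respect to $h_j$ tends to $0$. Moreover,
$e^{-\varphi_j/2}(U,\alpha)\to e^{-\varphi/2}(U,\alpha)$ in $L^2(D)$ by dominated convergence.
Therefore
$$
e^{-\varphi_j/2}(U_j,\alpha_j)\longrightarrow e^{-\varphi/2}(U,\alpha)\quad\text{in }L^2(D).
$$
The integrands in \eqref{eq-BK} are quadratic forms in $e^{-\varphi_j/2}(U_j,\alpha_j)$ whose
coefficients are bounded and depend on $j$ only through $\sigma_j$. Hence \eqref{eq-BK} passes
to the limit.

Now take $\eta=\chi(\rho/R)$, where $\chi$ is smooth and non-increasing, equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$. Since
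$\omega_\e\geq\e\idd\rho^2\geq2\e(\idd\rho+\ai\partial\rho\wedge\Dbar\rho)$, the forms
$\Dbar\rho$ and $\idd\rho$ are bounded for $\omega_\e$. Thus $\Dbar\eta$ and $\idd\eta$ tend
to $0$ uniformly as $R\to\infty$, while $\eta\nearrow1$. As $U$ and $\alpha$ are square
integrable, \eqref{eq-BK} yields the claim.
\end{proof}
\end{step}

\begin{step}[The optimal estimate on $X$]\label{step3}
Taking $W=U$ in \eqref{eq-EL}, we find
$$
\mu_\e=\|U\|_\e^2+\e\|\alpha\|_\e^2=(\alpha,\wt g)_\e .
$$
Write $\theta=\ai\sum_{k=1}^m\tau_k\wedge\overline\tau_k$ with measurable $(1,0)$-forms
$\tau_k$ on $Y$, and put $g_k:=\iota(\overline\tau_k)B_\theta^{-1}g$. Formula \eqref{eq-B} on
$Y$ gives
$$
g=\sum_k\overline\tau_k\wedge g_k\quad\text{and}\quad\sum_k\|g_k\|^2_{\omega_Y,H}=M .
$$
In particular, $\wt g=\sum f^*\overline\tau_k\wedge\wt g_k$. We apply the Cauchy--Schwarz
inequality and \eqref{eq-B} on $X$, and then Claim \ref{claim} and \eqref{eq-iso}:
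$$
\mu_\e^2=\Big|\sum_k\big(\iota(f^*\overline\tau_k)\alpha,\wt g_k\big)_\e\Big|^2
\leq(B_\sigma\alpha,\alpha)_\e\sum_k\|\wt g_k\|_\e^2
\leq\|U\|_\e^2\,M\leq\mu_\e M .
$$
Hence $\mu_\e\leq M$ for every $\e>0$.

Since $J_\e$ increases as $\e\searrow0$, Lemma \ref{lem-min} provides one pair $(U',V')\in\A$
with $J_{1/j}(U',V')\leq M$ for all $j$. Then $j\|V'\|_1^2\leq M$ for all $j$, so $V'=0$. We
have obtained
$$
\Dbar U'=\wt g\ \text{ on }X\quad\text{and}\quad\|U'\|_0^2\leq M .
$$
\end{step}

\begin{step}[Returning to the base]\label{step4}
It remains to see that $U'$ is the lift of a solution on $Y$. Work over a small coordinate
ball in $Y_0$, with coordinates $t$ and a frame $s_1,\dots,s_r$ as in Step \ref{step1}, and
trivialize $K_Y$ by $dt_1\wedge\dots\wedge dt_m$.

Since $\|U'\|_0<\infty$, formula \eqref{eq-norm} and monotone convergence show that, almost
everywhere, $U'$ has no term containing $\overline\xi_k$ with $k>m$. In other words,
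$U'=\sum_K f^*d\overline t_K\wedge U'_K$ with $L$-valued $(N,0)$-forms $U'_K$. In local
coordinates $(t,z)$ on $X_0$, the coefficient of $d\overline z_l\wedge d\overline t_K$ in the
equation $\Dbar U'=\wt g$ gives $\partial U'_K/\partial\overline z_l=0$. By Fubini's theorem
and Weyl's lemma, the restriction of $U'_K$ to almost every fiber $X_y$ is holomorphic and
square integrable for $h$. It then belongs to $E_y$ by \eqref{eq-fiber}. Hence $U'=\wt u$ for
an $E$-valued $(m,q-1)$-form $u$, uniquely determined almost everywhere on $Y$.

Fix a smooth metric $h_0$ on $L$. The Gram matrix of the $s_i|_{X_y}$ for $h_0$ is invertible
and smooth in $y$, so there are smooth $L$-valued $(N,0)$-forms $s'_j$ with
$\int_{X_y}\langle s_i,s'_j\rangle_{h_0}=\delta_{ij}$. Pairing with $s_j'$ and integrating
along the fibers recovers $b_j$ from $\sum_i(f^*b_i)s_i$, whether the $b_i$ are functions or
distributions. This shows that $u$ is measurable, and that lifting is injective on currents on
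$Y_0$.

By \eqref{eq-iso} we have $\|u\|^2_{\omega_Y,H}=\|U'\|_0^2\leq M$, so $u$ has $L^2_\loc$
coefficients on $Y$. The lift of $\Dbar u-g$ is $\Dbar U'-\wt g=0$. Thus $\Dbar u=g$ on $Y_0$,
and on $Y$ by Lemma \ref{lem-ext}.\qedhere
\end{step}
\end{proof}

\begin{rem}
Besides its description on the fibers over $Y_0$, the only property of $H$ used in Theorem
\ref{thm-technical} is the local boundedness of $H^*$ (\cite[Proposition 23.3]{HPS18}). So, as
in \cite{IMW24}, the $L^2$-estimate is obtained independently of Griffiths positivity.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The upper semi-continuity of $H^*$ comes with the construction recalled in Definition
\ref{def-H}. Let $Y'\subset Y$ be an open set such that $f^{-1}(Y')$ is K\"ahler, and take
$\Omega\subset Y'\cap Y_\E$ and $\omega,\psi,q,g$ as in Definition \ref{def-Nak}. The
fibration $f^{-1}(\Omega)\to\Omega$, with $\omega$, $he^{-f^*\psi}$ and $\theta+\idd\psi$ in
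place of $\omega_Y$, $h$ and $\theta$, satisfies Setting \ref{setup}. Its canonical
$L^2$-metric is $He^{-\psi}$, so Theorem \ref{thm-technical} gives the required solution.
Hence $\ai\Theta_H\gNak\theta\otimes\Id$ on $Y'$. Such sets $Y'$ cover $Y$, which proves (1).
If $X$ is K\"ahler we may take $Y'=Y$, which proves (2).
\end{proof}

\end{document}
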